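\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Round}{\operatorname{Round}}
\newcommand{\poly}{\mathrm{poly}}

\title{Combinatorial Bernoulli Factories with Uniformly Bounded Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bernoulli factory for a polytope $\cP\subseteq[0,1]^n$ flips coins whose
unknown biases form a point $x\in\cP$, and returns a vertex with mean exactly
$x$. Niazadeh, Paes Leme and Schneider showed that factories exist precisely
for the affine slices of the cube. The best known bound on the number of flips
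is $O(n^{7/2}\delta^{-3}\log(n/\delta))$, where $\delta$ is the distance from
$x$ to the boundary of the cube.

We remove the dependence on $x$. Every slice has a factory that uses
$O(n^{9/2}\eta^{-2})$ flips in expectation at every point of $\cP$, boundary
included. Here $\eta$ is the least slack of a vertex in a facet that does not
contain it, and $\eta=1$ for integral slices. Every slice requires $1/\eta$
flips, and the exponent $2$ is optimal. A second factory runs in expected time
polynomial in $1/\eta$ and the input length. In particular, perfect matchings,
flows and $k$-subsets can be sampled in expected polynomial time for all
feasible marginals. Unless $\cP$ is simple, the number of flips cannot be made
uniformly integrable. Finally, we show that the optimal bound in terms of
$\delta$ is $\Theta(n/\delta)$.
\end{abstract}

\section{Introduction}

A Bernoulli factory turns flips of coins with unknown biases into an exact
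sample from a distribution that depends on those biases \cite{KO}. Exactness
matters in applications such as black-box reductions in mechanism design
\cite{DHKN}. There each flip is a run of another algorithm, so the number of
flips is the basic measure of cost.

\paragraph{Combinatorial Bernoulli Factories.}
In the problem introduced by Niazadeh, Paes Leme and Schneider \cite{NPS}, the
biases of $n$ coins form an unknown point $x$ of a known polytope
$\cP\subseteq[0,1]^n$. The task is to output a vertex $v$ with $\E[v]=x$. A
factory is \emph{strong} if it does this for every $x\in\cP$, including points
with coordinates equal to $0$ or $1$. The main theorem of \cite{NPS} says that
a polytope meeting $(0,1)^n$ has a factory if and only if it is a \emph{slice}
$\cH\cap[0,1]^n$, with $\cH$ an affine subspace. The standard examples are the
polytopes of $k$-subsets, of bipartite perfect matchings, and of integral
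flows with unit capacities.

Two later results strengthen this theorem. Paes Leme and Schneider \cite{PS}
proved that every slice has a strong factory, without bounding its cost. Paes
Leme and Niazadeh \cite{PN} gave a factory for interior points that uses
$O(n^{7/2}\delta^{-3}\log(n/\delta))$ flips, where
$\delta=\min_i\min(x_i,1-x_i)$, and whose running time is polynomial in
$1/\delta$ and the input length. Their bound deteriorates as soon as a single
marginal is small, and it does not apply when one is zero. This leaves the
following question.
\begin{quote}
\emph{Which polytopes have a factory whose expected cost is bounded over the
whole polytope, and when is that bound polynomial?}
\end{quote}

\paragraph{Main Results and Techniques.}
Call the functions $x_i$ and $1-x_i$ \emph{slacks}. Let $F$ be a facet of a
slice $\cP$. The slacks that vanish on $F$ but not on all of $\cP$ are
proportional on $\cP$, and we let $s_F$ be the largest of them. The
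\emph{gap} of $\cP$ is
\[
 \eta(\cP)=\min\{s_F(v) : F\text{ a facet},\ v\text{ a vertex},\ v\notin F\}.
\]
It equals $1$ if all vertices are integral, and it is at least $1/q$ if their
coordinates have denominators at most $q$. We write $T$ for the number of
flips of the input coins.

\begin{theorem}\label{thm:main}
Let $\cP=\cH\cap[0,1]^n$ have positive dimension and gap $\eta$.
\begin{enumerate}
\item[(a)] $\cP$ has a strong factory with $\E_xT=O(n^{9/2}\eta^{-2})$ for all
$x\in\cP$.
\item[(b)] Given a rational description of $\cH$ and a rational
$\eta'\in(0,\eta]$, there is a strong factory whose expected running time, at
every $x\in\cP$, is polynomial in $1/\eta'$ and the input length.
\item[(c)] Every strong factory for $\cP$ has $\sup_x\E_xT\ge1/\eta$. For each
$\eta\in(0,1)$ there is a slice of $[0,1]^9$ with gap $\eta$ for which every
strong factory has $\sup_x\E_xT\ge1/(4\eta^2)$.
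\item[(d)] If $\cP$ is simple, it has a strong factory for which
$\sup_x\Pr_x[T>t]$ decays exponentially. If $\cP$ is not simple, every strong
factory has $\inf_t\sup_x\E_x(T-t)_+>0$.
\end{enumerate}
\end{theorem}

Only slices have strong factories \cite[Theorem 4.2]{NPS}. So every polytope
that has a strong factory has one of bounded expected cost, and a family of
slices can be sampled with polynomially many flips if and only if $1/\eta$ is
polynomially bounded. By (d), the first moment in (a) cannot in general be
replaced by any higher moment.

We also determine the optimal bound in the parameters of \cite{PN}.

\begin{theorem}\label{thm:interior}
Every slice has a factory with
\[
 \E_xT\le\sum_{F}\Bigl(1+\frac1{s_F(x)}\Bigr)
\]
at every point $x$ of its relative interior, where the sum is over facets. For
$x\in(0,1)^n$ this is at most $4n/\delta$. For every even $n$ and every
$\delta<1/2$, there are a slice and a point at distance $\delta$ from the
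boundary of the cube at which every factory has $\E_xT\ge n/(2\delta)$.
\end{theorem}

The upper bounds rest on the following ideas.
\begin{itemize}
\item \emph{Shifting waiting times.} Exponential waiting times with rates
$x_i$ have density proportional to $e^{-x\cdot g}$. This density is unchanged
when $g$ moves orthogonally to the span of the polytope. Averaging a
nonnegative unbiased estimator over all such moves keeps it nonnegative and
unbiased, and makes it satisfy the linear constraints exactly.
\item \emph{Averaging in stages.} Some waiting times may be huge or infinite.
We therefore average over larger and larger zonotopes, and at each scale we
output the part of the estimator that is already feasible. The zonotopes are
stretched along the frequently successful coins. As a result, each singular
value of a certain matrix contributes to the cost at essentially one scale.
\item \emph{Correcting an approximate factory.} For polynomial time, we first
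match every marginal up to a small relative error, however small the marginal
is. We then cancel the error exactly. Any step that costs about $1/x_i$ is
taken only with probability about $x_i$.
\end{itemize}

We do not know the optimal exponent of $n$ in Theorem~\ref{thm:main}(a). That
bound and Theorem~\ref{thm:interior} count flips only. The polynomial in (b)
has much higher degree, and we have not optimized it.

\paragraph{Consequence for $k$-subsets and flows.}
These polytopes are integral, so they have strong factories running in
expected polynomial time. For $k$-subsets this is a counterpart of Sampford
sampling that allows deterministic coins. When $1<k<n-1$ the $k$-subset
polytope is not simple, so (d) strengthens the theorem of \cite{NPS} that it
has no strong factory with uniformly exponential tails.

\paragraph{Consequence for matching.}
For $n\times n$ doubly stochastic matrices, the factory of \cite{PN} uses
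$O(n^8\delta^{-2}\log(n/\delta))$ flips, where $\delta=\min_{ij}x_{ij}$. For
$n\ge3$, Theorem~\ref{thm:flips} below gives $O(n^7)$ flips for every matrix,
and Theorem~\ref{thm:interior} gives $n^2+\sum_{ij}1/x_{ij}$.
Theorem~\ref{thm:main}(b) gives expected time $\poly(n)$ for every matrix.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} introduces slack coordinates.
Section~\ref{sec:interior} presents the factory for interior points, and
Section~\ref{sec:lower} proves the lower bounds on the expected number of
flips. Sections~\ref{sec:flips}, \ref{sec:time} and \ref{sec:tails} prove
parts (a), (b) and (d) of Theorem~\ref{thm:main}.

\paragraph{Further Related Work.}
Explicit factories for flow polytopes appear in \cite{NPSflow}. Taylor
\cite{Taylor} characterizes the uniform power-law tails attainable for a fixed
target function with values in $(0,1)$. Our output probabilities vanish on
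faces, so they fall outside that characterization.

Several of our ingredients have precedents. The averaging in
Section~\ref{sec:interior} is Rao--Blackwellization, and its output is
feasible by a smoothed form of Minkowski's relation among the facet areas of a
polytope. Building an exact sampler from increasing lower approximations goes
back to \cite{KO,NP,LKPR}. Matching what can be matched at one scale and
passing the rest upward is familiar from \cite{AKT}, and
Lemma~\ref{lem:hoffman} is an error bound of Hoffman's type \cite{Hoffman}.
The plan of Section~\ref{sec:time}, in which a linear factory adds back the
mean of a signed residual, is also the plan of \cite{PN}. What is new there is
that all errors and costs are controlled relative to each coordinate.
Lemma~\ref{lem:ratio} adapts Huber's linear factory \cite{Huber}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Factories and transcripts}

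A factory flips input coins adaptively and may use auxiliary randomness. It is
\emph{correct} at $x$ if it halts almost surely and outputs a vertex with mean
$x$. Every factory for $\cP$ must be correct on the relative interior of
$\cP$, which is $\cP\cap(0,1)^n$ whenever that set is nonempty. A strong
factory is correct on all of $\cP$. We put $T=\infty$ if the factory does not
halt.

A \emph{transcript} lists the flips, their outcomes and the output. Its
probability has the form $c\prod_ix_i^{a_i}(1-x_i)^{b_i}$, where $c$ does not
depend on $x$. Given the flips so far, the law of the next action does not
depend on $x$ either. Hence any such algorithm can be written as a decision
tree in the sense of \cite{NPS}. A flip of coin $i$ is a \emph{success} of the
slack $x_i$ if it shows $1$, and a success of the slack $1-x_i$ otherwise.

\subsection{Slack coordinates}

Let $\cP$ be a slice of dimension $d\ge1$ with facets $F_1,\dots,F_m$, and put
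$N=m+1\le2n+1$. In Sections~\ref{sec:interior}, \ref{sec:flips} and
\ref{sec:time} we identify $x\in\cP$ with
\[
 (1,s_{F_1}(x),\dots,s_{F_m}(x))\in\R^N,
\]
whose coordinates are indexed by $0,\dots,m$. This map is affine and
injective. We have a coin for each new coordinate, and coin $0$ always
succeeds. Let $V$ be the set of vertices, and define
\[
 L=\operatorname{span}(V),\qquad C=L\cap\R^N_{\ge0},\qquad U=L^\perp .
\]
Then $\dim U=m-d$. The facet inequalities cut the bounded set $\cP$ out of its
affine hull, so $C$ is the cone generated by $V$. We use three facts
repeatedly.
\begin{enumerate}
\item[(F1)] Each vertex $v$ has $v_0=1$ and $v_i\in\{0\}\cup[\eta,1]$. For
each $i$ there is a vertex $v^i$ with $v^i_i\ge\eta$. Each $z\in C$ has
$\|z\|_\infty=z_0$.
\item[(F2)] If $z=\sum_v\lambda_vv$ with $\lambda\ge0$, then the vertices with
$v_i>0$ have total weight at most $z_i/\eta$.
\item[(F3)] If $z\in C$ and $z_0\le1$, we can draw a random element
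$\Round(z)$ of $V\cup\{0\}$ with mean $z$. For rational data this takes
expected polynomial time, by the constructive Carath\'eodory theorem
\cite[Theorem 6.5.11]{GLS}.
\end{enumerate}
Inequalities between vectors are coordinatewise, $\circ$ is the coordinatewise
product, $\mathbf e_i$ is the $i$-th unit vector, and $t^-=\max(-t,0)$.

\section{A Factory for Interior Points}\label{sec:interior}

We first construct the waiting times for an arbitrary $x\in\cP$, since
Section~\ref{sec:flips} needs them on the boundary too.

\subsection{Waiting times}

For $t\in\R\cup\{\infty\}$ let $\varphi(t)=\min(\max(t,0),1)$ and
$\varphi'(t)=\one\{0<t<1\}$. Put
\[
 \Phi(g)=\prod_{i=0}^m\varphi(g_i),\qquad
 \partial_i\Phi(g)=\varphi'(g_i)\prod_{j\ne i}\varphi(g_j).
\]
The vector $\nabla\Phi(g)$ is nonnegative, and it vanishes unless $g\ge0$.

Fix $x\in\cP$. Consider the vectors $g$ with $g_i\in\R$ for $i\in\supp x$ and
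$g_i=\infty$ otherwise, and use the convention $0\cdot\infty=0$. Let $\mu$ be
the measure on these vectors whose density in the finite coordinates is
proportional to $e^{-x\cdot g}$, normalized so that $\int\Phi\,d\mu=1$. Put
$\Lambda(g)=|x\cdot g|$.

\begin{lemma}\label{lem:mu}
Both $\mu$ and $\Lambda$ are invariant under translations by $U$. Moreover,
\[
 \int\nabla\Phi\,d\mu=x,\qquad
 \int\Lambda\,\Phi\,d\mu\le2N,\qquad
 \int\Lambda\,\partial_i\Phi\,d\mu\le2Nx_i .
\]
\end{lemma}

\begin{proof}
Invariance holds because $x\cdot u=0$ for $u\in U$. The first identity is
integration by parts in each finite coordinate. The density proportional to
$\varphi(t)e^{-x_it}$ is that of $E_i+J_i$, where $E_i$ is exponential with
rate $x_i$ and $J_i$ is independent with density proportional to $e^{-x_it}$
on $(0,1)$. So $x_ig_i$ has mean at most $2$ under $\Phi\,d\mu$. For $x_i>0$,
the probability measure $x_i^{-1}\partial_i\Phi\,d\mu$ differs only in that
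$g_i$ has the law of $J_i$. This gives both inequalities.
\end{proof}

Let $G$ have law $\partial_0\Phi\,d\mu$, which is a probability measure since
$x_0=1$. Its coordinates are independent, with $G_0=J_0$ and $G_i=E_i+J_i$ for
$i\ge1$. We can sample them without knowing $x$.
\begin{itemize}
\item For $J_i$, draw $t$ uniformly from $(0,1)$ and flip coin $i$ a
Poisson$(t)$ number of times. Accept $t$ if no flip succeeds, and otherwise
repeat. The expected number of flips is at most $\frac12/(1-e^{-1})<1$.
\item For $E_i$, flip coin $i$ at the points of a unit-rate Poisson process
and record the time of the first success. This takes $1/x_i$ flips in
expectation.
\end{itemize}
To learn only $\min(G_i,D)$, it suffices to run the process until time
$\min(E_i,D)$. The failures form a Poisson process independent of $E_i$. So,
even conditionally on $G$, this takes at most $D+1$ flips in expectation.

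\subsection{Proof of the upper bound in Theorem~\ref{thm:interior}}

Let $x$ be in the relative interior, so that all $x_i>0$. For $g\in\R^N$
define
\[
 A(g)=\int_U\nabla\Phi(g+u)\,du .
\]
This function does not depend on $x$. The set $\{u\in U:g+u\ge0\}$ is compact,
because $U$ is orthogonal to a positive vector. Hence, for $w\in U$, the
number $w\cdot A(g)$ is the integral of a directional derivative of a
compactly supported Lipschitz function on $U$, and so it is zero. Thus
$A(g)\in L$. Since also $A(g)\ge0$, we have $A(g)\in C$.

\medskip\noindent\textbf{Algorithm 1 (interior points).}
Sample $G$ and output $\Round(A(G)/A_0(G))$.
\medskip

Write $g=z+u$ with $z\in L$ and $u\in U$. Then $d\mu=c\,e^{-x\cdot z}dz\,du$
for a constant $c$, and $A(g)=A(z)$. The $L$-component of $G$ has density
$c\,e^{-x\cdot z}A_0(z)$. By (F1), $A(z)=0$ wherever $A_0(z)=0$. Therefore
\[
 \E\frac{A(G)}{A_0(G)}=c\int_Le^{-x\cdot z}A(z)\,dz=\int\nabla\Phi\,d\mu=x .
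\]
The expected number of flips is at most $\sum_F(1+1/s_F(x))$. There are at
most $2n$ facets, and $s_F(x)\ge\delta$, so this is at most $4n/\delta$. \qed

\section{Necessary Numbers of Flips}\label{sec:lower}

In this section we use the original coordinates.

\subsection{Witnesses for facets}

\begin{lemma}\label{lem:witness}
Fix a factory for $\cP$ and a facet $F$. Let $T_F$ count the flips of coins
that have a slack vanishing on $F$. At every relative interior point $x$,
\[
 \Pr\nolimits_x[\text{output}\notin F]\le s_F(x)\,\E_xT_F .
\]
\end{lemma}

\begin{proof}
Take a transcript of positive probability at $x$ whose output is a vertex
$v\notin F$. Suppose it contains no success of a slack vanishing on $F$. Let
$x'$ tend, within the relative interior of $\cP$, to a relative interior point
of $F$. Every slack in the transcript's monomial is positive at the limit, so
its probability stays bounded away from $0$. But correctness gives
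$\Pr_{x'}[\text{output}=v]\le s_F(x')/s_F(v)\to0$, a contradiction.

So an output outside $F$ requires such a success. Each flip counted by $T_F$
produces one with probability at most $s_F(x)$.
\end{proof}

Choose $F$ and $v$ with $s_F(v)=\eta$, and let $x\to v$. Since $v$ is a
vertex, the output equals $v$ with probability tending to $1$. Hence
$\sup_x\E_xT\ge1/\eta$, which is the first claim of
Theorem~\ref{thm:main}(c).

For the lower bound in Theorem~\ref{thm:interior}, take the slice defined by
$x_{2j-1}+x_{2j}=2\delta$ for $j\le n/2$, and the point
$x=(\delta,\dots,\delta)$. Each set $\{x_i=0\}$ is a facet on which no other
slack vanishes, and the output lies outside it with probability $1/2$. By
Lemma~\ref{lem:witness}, each of the $n$ coins is flipped at least
$1/(2\delta)$ times in expectation.

\subsection{A slice that requires $\eta^{-2}$ flips}

Fix $\eta\in(0,1)$. Let $\cP$ be the convex hull of
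\[
 R_1=\begin{pmatrix}\eta&\eta&1\\0&0&0\\0&0&0\end{pmatrix},\quad
 R_2=\begin{pmatrix}0&0&0\\\eta&\eta&1\\0&0&0\end{pmatrix},\quad
 R_3=\begin{pmatrix}0&0&0\\0&0&0\\\eta&\eta&\eta\end{pmatrix}
\]
and their transposes. Up to scaling, the only linear relation among these six
matrices is the affine relation
\begin{equation}\label{eq:relation}
 R_1+R_2+\eta^{-1}R_3=R_1^\top+R_2^\top+\eta^{-1}R_3^\top .
\end{equation}
Let $W$ be the common value of the two sides. A point of the affine hull has
entries $W_{pq}(\alpha_p+\beta_q)$. If these are nonnegative, then
$\min\alpha+\min\beta\ge0$. After adding a constant to $\alpha$ and
subtracting it from $\beta$, we may assume $\alpha,\beta\ge0$, so the point
lies in $\cP$. Thus $\cP$ is a slice of dimension $4$. Its facets are the nine
simplices $\{x_{pq}=0\}$, and its gap is $\eta$.

Consider a strong factory with $T^*=\sup_x\E_xT<\infty$. Let $f$ equal $1$ if
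the output is $R_3$, $-1$ if it is $R_3^\top$, and $0$ otherwise or if the
factory does not halt. Call the four coins with $p,q\le2$ \emph{hidden}. For a
matrix $x$, let $\psi(x)$ be the mean of $f$ when the hidden coins have bias
$0$ and the other five have the biases given by $x$. At
$x^\circ=(R_3+R_3^\top)/2$, the hidden coins have bias $0$ and the others have
biases in $(0,1)$.

\begin{lemma}\label{lem:diff}
There is a linear functional $\mathcal D$ such that, for each matrix $h$,
$\psi(x^\circ+\varepsilon h)=\psi(x^\circ)+\varepsilon\mathcal D(h)
+O(\varepsilon^2)$ as $\varepsilon\downarrow0$.
\end{lemma}

\begin{proof}
All expectations are at $x^\circ$. Let $X_\varepsilon$ be the likelihood ratio
of the transcript when the five non-hidden biases are moved by
$\varepsilon h$. Then $\psi(x^\circ+\varepsilon h)=\E[fX_\varepsilon]$ and
$\E X_\varepsilon\le1$. Also
$\log X_\varepsilon=\varepsilon S+O(\varepsilon^2T)$, where the score $S$ is
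linear in $h$ and is a sum of $T$ bounded martingale differences. Since
$\E T<\infty$, the score is integrable with mean $0$.

Put $Y=X_\varepsilon-1-\varepsilon S$. Then $\E Y\le0$, and
$Y\ge-O(\varepsilon^2T)$ because $X_\varepsilon-1\ge\log X_\varepsilon$. So
$\E|Y|=\E Y+2\E Y^-=O(\varepsilon^2)$, and $\mathcal D(h)=\E[fS]$ works.
\end{proof}

In a facet of $\cP$, every point has a unique decomposition into vertices. On
the segment from $R_3^\top$ to $R_3$ this gives
$\psi(x^\circ+t(R_3-R_3^\top))=2t$. So $\psi(x^\circ)=0$ and
$\mathcal D(R_3-R_3^\top)=2$.

Now let $v$ be one of the other four vertices, and put
$x=x^\circ+\varepsilon(v-x^\circ)$. This point also lies in a facet, so
$\E_xf=0$. Its hidden coins have bias at most $\eta\varepsilon$, so one of
them shows $1$ during the run with probability at most $\eta\varepsilon T^*$.
Hence $|\psi(x)|\le2\eta\varepsilon T^*$, and so
$|\mathcal D(v-x^\circ)|\le2\eta T^*$. Applying $\mathcal D$ to
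\eqref{eq:relation} gives $2/\eta\le8\eta T^*$. This completes the proof of
Theorem~\ref{thm:main}(c). \qed

\section{Strong Factories with Bounded Expected Cost}\label{sec:flips}

We return to slack coordinates. Let $M=\max_{v\in V}\|v\|_1\le N$. The
following theorem implies Theorem~\ref{thm:main}(a).

\begin{theorem}\label{thm:flips}
Algorithm 2 below is a strong factory for $\cP$, and for every $x\in\cP$ it
satisfies $\E_xT=O\bigl(M\,m^{5/2}(m-d)\,\eta^{-2}\bigr)$.
\end{theorem}

For $n\times n$ matchings with $n\ge3$ we have $M=n+1$, $m=n^2$, $m-d=2n-1$
and $\eta=1$, which gives the bound $O(n^7)$.

\paragraph{Factory Construction.}
Let $\Pi$ be the orthogonal projection onto $U$. The algorithm works in levels
$\ell=1,2,\dots$. At level $\ell$ it flips every coin $2^\ell$ fresh times,
and coin $i$ has $K_{\ell,i}$ successes. We call these counts the
\emph{pilot}. They are independent of $G$. Define
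\[
 \sigma_{\ell,i}=2^\ell(1+K_{\ell,i}),\qquad
 \nu_\ell=\Pi(\sigma_\ell\circ\xi_\ell),
\]
where $\xi_\ell$ is uniform on $[-1,1]^N$. The random shift $\nu_\ell$ is
symmetric and takes values in the zonotope
$Z_\ell=\Pi(\sigma_\ell\circ[-1,1]^N)$. Let
$S_\ell f(g)=\E f(g+\nu_\ell)$, where the expectation is over $\xi_\ell$ only.

Starting from $r_0=\nabla\Phi$, define nonnegative vector-valued functions of
$g$ by
\[
 \rho_\ell=S_\ell r_{\ell-1},\qquad
 y_\ell(g)=\text{lexicographic maximum of }\{y\in C:y\le\rho_\ell(g)\},\qquad
 r_\ell=\rho_\ell-y_\ell .
\]
These functions depend on the pilot but not otherwise on $x$. By maximality,
no nonzero element of $C$ lies below $r_\ell(g)$ when $\ell\ge1$.

\medskip\noindent\textbf{Algorithm 2 (all points).}
Set $G^0=G$. For $\ell=1,2,\dots$:
\begin{enumerate}
\item Draw the pilot of level $\ell$ and the shift $\nu_\ell$, and set
$G^\ell=G^{\ell-1}+\nu_\ell$.
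\item Reveal enough of $G$ to evaluate $\rho_\ell(G^\ell)$, as in
Lemma~\ref{lem:local}.
\item With probability $y_{\ell,0}(G^\ell)/\rho_{\ell,0}(G^\ell)$, output
$\Round\bigl(y_\ell(G^\ell)/y_{\ell,0}(G^\ell)\bigr)$ and stop.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:flips}}

We may imagine that the pilots of all levels are drawn in advance.

\subsubsection{Checking the mean}

\begin{lemma}\label{lem:mean}
Given the pilot, the probability of passing level $\ell$ without stopping and
having $G^\ell\in dg$ is $r_{\ell,0}(g)\,\mu(dg)$. If the algorithm halts
almost surely, its output has mean $x$.
\end{lemma}

\begin{proof}
The first claim holds for $\ell=0$ by the definition of $G$. Since $\mu$ is
invariant under $U$, adding $\nu_\ell$ turns the density $r_{\ell-1,0}$ into
$\rho_{\ell,0}$. Step 3 then removes $y_{\ell,0}$, leaving $r_{\ell,0}$.

It follows that level $j$ contributes $\int y_j\,d\mu$ to the mean of the
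output. Each $S_j$ preserves $\mu$-integrals, so by Lemma~\ref{lem:mu},
\[
 x-\sum_{j\le\ell}\int y_j\,d\mu=\int r_\ell\,d\mu .
\]
The left side lies in $L$ and the right side is nonnegative, so this vector
lies in $C$. By (F1), its $\ell_\infty$ norm is its zeroth coordinate. That is
the probability of passing level $\ell$, which tends to $0$.
\end{proof}

\subsubsection{The cost of one level}

Define
\[
 \beta_j=\bigl\|\one+(K_j-2^{j+1}x)_+\bigr\|_2\ge\sqrt N,\qquad
 B_\ell=\sum_{j\le\ell}2^j\beta_j .
\]
If $K$ is binomial with mean $a$, then $\E2^{K-2a}\le e^a4^{-a}\le1$. Also
$(1+t_+)^2\le1+3\cdot2^t$ for all real $t$. Hence $\E\beta_j\le2\sqrt N$.

\begin{lemma}\label{lem:local}
Step 2 can be carried out so that, given $G$, the pilot and the earlier random
choices, level $\ell$ uses $O\bigl(m(B_\ell+2^\ell\Lambda(G)/\sqrt N)\bigr)$
flips in expectation.
\end{lemma}

\begin{proof}
Put $Z=2(Z_1+\dots+Z_\ell)$ and $Q(g)=\{u\in Z:g+u\ge0\}$. By the recursion,
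$\rho_\ell(G^\ell)$ is determined by the shifts, the pilot, and the function
$u\mapsto\nabla\Phi(G+u)$ on $Z$.

For $D=2,3,\dots$, reveal the truncation $G'=\min(G,D)$, and stop once
$\|u\|_\infty<D-1$ for all $u\in Q(G')$. Since $Q(G')\subseteq Q(G)$, we stop
with $D\le2+\max_{u\in Q(G)}\|u\|_2$. The set $Q(G)$ is convex and contains
$0$, and $Q(G)\cap[-D,D]^N\subseteq Q(G')$. So $Q(G)=Q(G')$ when we stop. On
this set, every truncated coordinate satisfies $G_i+u_i\ge G_i'+u_i>1$. Hence
$\nabla\Phi(G+u)=\nabla\Phi(G'+u)$ there. On the rest of $Z$ both vanish. Thus
$G'$ suffices for Step 2.

It remains to bound $u\in Q(G)$. From $x\cdot u=0$ and $u\ge-G$ we get
$\sum_ix_i|u_i|=2\sum_ix_iu_i^-\le2\Lambda(G)$. Write
$u=\Pi\bigl(2\sum_j\sigma_j\circ\zeta_j\bigr)$ with $\zeta_j\in[-1,1]^N$, and
take the inner product with $u$. This gives
\begin{align*}
 \|u\|_2^2&\le2\sum_{j\le\ell}2^j\sum_i|u_i|(1+K_{j,i})
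 \le2\sum_{j\le\ell}2^j\Bigl(\beta_j\|u\|_2+2^{j+1}\sum_ix_i|u_i|\Bigr)\\
 &\le2B_\ell\|u\|_2+16\cdot4^\ell\Lambda(G).
\end{align*}
So $\|u\|_2\le2B_\ell+2^{\ell+2}\sqrt{\Lambda(G)}$. The level costs at most
$m(2^\ell+D+1)$ flips in expectation. The claim follows from
$\sqrt\Lambda\le\sqrt N+\Lambda/\sqrt N$ and $B_\ell\ge2^\ell\sqrt N$.
\end{proof}

\subsubsection{The probability of passing a level}

The first lemma bounds the leftover mass by its distance from $L$. The second
bounds that distance.

\begin{lemma}\label{lem:hoffman}
If $r\ge0$ and no nonzero element of $C$ lies below $r$, then
$r_0\le2M\eta^{-2}\|\Pi r\|_1$.
\end{lemma}

\begin{proof}
Put $e=\Pi r$ and $z=r-e+\eta^{-1}\sum_i|e_i|v^i$. Then $z\in L$ and
$z\ge r$, so $z\in C$. Let $J=\{i:r_i=0\}$. Every vertex is positive somewhere
on $J$, since otherwise a small multiple of it would lie below $r$. By (F2),
\[
 \eta r_0\le\eta z_0\le\sum_{i\in J}z_i\le\|e\|_1+M\|e\|_1/\eta
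 \le2M\|e\|_1/\eta .\qedhere
\]
\end{proof}

Consider the positive semidefinite operator $u\mapsto\Pi(x\circ x\circ u)$ on
$U$. It is used only in the analysis. Let
\[
 w_\ell(g)=B_{\ell+1}+2^{\ell+1}\Lambda(g)/\sqrt N ,
\]
so that level $\ell+1$ costs $O(m\,w_\ell(G))$ by Lemma~\ref{lem:local}.

\begin{lemma}\label{lem:imbalance}
Let $u\in U$ be a unit eigenvector with eigenvalue $\chi^2$, where $\chi\ge0$.
For $\ell\ge1$, with the expectation taken over the pilot,
\[
 \E\int w_\ell\,|u\cdot r_\ell|\,d\mu
 \le12N\min\Bigl(2^\ell\chi,\ \frac1{2^\ell\chi}\Bigr).
\]
\end{lemma}

\begin{proof}
Every $y_j$ is orthogonal to $u$, so
$u\cdot r_\ell=S_1\cdots S_\ell(u\cdot\nabla\Phi)$. Here we used that the
operators $S_j$ commute. The measure $w_\ell\,d\mu$ is invariant under $U$, so
each $S_j$ is a contraction of $L^1(w_\ell\,d\mu)$. Write $\|\cdot\|$ for the
norm of this space. By Lemma~\ref{lem:mu},
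\[
 \|\Phi\|\le\bar B,\qquad\|\partial_i\Phi\|\le x_i\bar B,\qquad
 \text{where }\bar B=B_{\ell+1}+2^{\ell+2}\sqrt N .
\]
We have $\E\bar B\le12\cdot2^\ell\sqrt N$. Also $\sum_ix_i^2u_i^2=\chi^2$, so
$\sum_ix_i|u_i|\le\sqrt N\chi$. The first bound follows from
$\|u\cdot r_\ell\|\le\bar B\sum_ix_i|u_i|$.

For the second bound, let $\chi>0$ and $b_i=\Pi\mathbf e_i$. The eigenvector
equation reads $u=\chi^{-2}\sum_ix_i^2u_ib_i$. Since
$\nu_\ell=\sum_i\sigma_{\ell,i}\xi_{\ell,i}b_i$, integrating over
$\xi_{\ell,i}$ gives
\[
 S_\ell(b_i\cdot\nabla\Phi)(g)
 =\frac{\E\Phi(g+\nu^+)-\E\Phi(g+\nu^-)}{2\sigma_{\ell,i}},
\]
where $\nu^\pm$ is $\nu_\ell$ with $\xi_{\ell,i}$ set to $\pm1$. Hence
$\|S_\ell(b_i\cdot\nabla\Phi)\|\le\bar B/\sigma_{\ell,i}$.

With the other counts fixed, $\bar B$ is nondecreasing in $K_{\ell,i}$ and
$1/\sigma_{\ell,i}$ is decreasing, so their covariance is at most $0$. For
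$x_i>0$ the binomial law gives $\E[1/(1+K_{\ell,i})]\le1/(2^\ell x_i)$.
Therefore
\[
 \E\|u\cdot r_\ell\|
 \le\frac{\E\bar B}{\chi^2}\sum_{i:\,x_i>0}\frac{x_i^2|u_i|}{4^\ell x_i}
 \le\frac{\sqrt N\,\E\bar B}{4^\ell\chi}\le\frac{12N}{2^\ell\chi}.\qedhere
\]
\end{proof}

\subsubsection{Combining the levels}

Sampling the $J_i$ and running level $1$ take $O(m^{3/2})$ flips in
expectation. Now let $\ell\ge1$. Since $\Lambda(G)=\Lambda(G^\ell)$,
Lemmas~\ref{lem:mean} and \ref{lem:local} bound the expected cost of level
$\ell+1$ by $O(m)\,\E\int w_\ell\,r_{\ell,0}\,d\mu$.

Take an orthonormal eigenbasis $u^1,\dots,u^{m-d}$ of $U$, with eigenvalues
$\chi_a^2$. Then $\|\Pi r\|_1\le\sqrt N\sum_a|u^a\cdot r|$. By
Lemmas~\ref{lem:hoffman} and \ref{lem:imbalance}, the levels after the first
cost in total
\[
 O(m)\cdot\frac{2M\sqrt N}{\eta^2}\cdot12N\sum_{a=1}^{m-d}\ \sum_{\ell\ge1}
 \min\Bigl(2^\ell\chi_a,\frac1{2^\ell\chi_a}\Bigr).
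\]
The inner sum is at most $4$ for every $\chi_a\ge0$, so no dependence on $x$
remains. This is the claimed bound. Every level uses at least one flip, so the
algorithm halts almost surely, and it is correct by Lemma~\ref{lem:mean}. \qed

\section{Strong Factories in Polynomial Time}\label{sec:time}

We now prove Theorem~\ref{thm:main}(b). The facets and the space $L$ can be
found by linear programming. In this section $\eta$ denotes the supplied lower
bound, for which (F1)--(F3) still hold. Put
\[
 \alpha=\frac{\eta}{2N},\qquad\kappa=\frac{2N^3}{\eta^2},\qquad
 \kappa'=\frac{N^2}{\eta},\qquad K=2N\kappa,\qquad
 \gamma=\Bigl\lceil\frac{24NK\kappa'}{\eta}\Bigr\rceil^{-1}.
\]
We write $\poly$ for a polynomial in $1/\eta$ and the input length,
independent of $x$. Time means bit operations, with one unit for each flip. A
\emph{round} flips every coin once. Running $\tau$ rounds and then doing a
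polynomial-time computation on the counts takes time $\poly\cdot\tau$, because
any fixed power of $\log\tau$ is $O(\tau)$. Costs of repeated independent
calls are added up by Wald's identity.

\subsection{An approximate factory}

\begin{lemma}\label{lem:approx}
In expected time $\poly$ we can draw $\hat v\in V\cup\{0\}$ such that
$|\E\hat v_i-\alpha x_i|\le\gamma\alpha x_i$ for every $i$.
\end{lemma}

\begin{proof}
Put $\varepsilon=\gamma/(16N)$, $\lambda=1+\varepsilon$ and
$\theta=\gamma\eta/(16N)$. Then $\lambda^{2N+2}\le1+\gamma/2\le2$. Let
$t\ge6$ be an integer chosen below. In a sequence of rounds, let $\tau_i$ be
the round of the $t$-th success of coin $i$, and put $a_i=t/\tau_i$. Thus
$a_i=0$ if $x_i=0$.

\emph{The pieces.} Order $\supp x$ by decreasing $a_j$, breaking ties by
index. We define $y^j\in C$ for each $j$ in this order. Suppose $j$ is in
position $h$, and let $p$ be the sum of the earlier pieces. Let $y^j$ maximize
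$y_j$ over $y\in C$ subject to
\begin{equation}\label{eq:lp}
 p+y\le\lambda^{2h}a,\qquad y_0\le2a_j/\eta,\qquad
 y_i=0\ \text{ whenever }a_i<\theta a_j ,
\end{equation}
breaking ties lexicographically. The point $y=0$ is feasible, and
$\sum_jy^j\le\lambda^{2N}a\le2a$ always holds.

Call the rounds \emph{good} if $|x_j/a_j-1|\le\varepsilon/2$ for all
$j\in\supp x$. Then $x/\lambda\le a\le\lambda x$, and we claim that
\begin{equation}\label{eq:fill}
 (1-\gamma/4)\,x\le\sum_jy^j\le\lambda^{2N+1}x .
\end{equation}
The upper bound is immediate. For the lower bound, note that
$p\le\lambda^{2h-2}a\le\lambda^{2h-1}x$. So $z=\lambda^{2h-1}x-p$ lies in $C$,
and $p+z\le\lambda^{2h}a\le2a$. Decompose $z$ into vertices. Keep those that
are positive at $j$ and vanish at every $i$ with $a_i<\theta a_j$. By (F2),
their weighted sum $y$ satisfies \eqref{eq:lp}, and
\[
 z_j-y_j\le2N\theta a_j/\eta\le\gamma x_j/4 .
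\]
Since $p_j+z_j\ge x_j$, this proves \eqref{eq:fill}.

\emph{The procedure.} Pick $j\in\{0,\dots,m\}$ uniformly and flip coin $j$. On
failure return $0$. On success run fresh rounds, compute $y^j$, and return
$\Round(\eta y^j/(2a_j))$. Then $\E\hat v=\alpha\,\E Y$, where
$Y=\sum_{j\in\supp x}(x_j/a_j)y^j$.

\emph{The error.} When the rounds are good, \eqref{eq:fill} gives
$|Y_i-x_i|\le\gamma x_i/2$. In all cases $0\le Y_i\le2a_i\sum_jx_j/a_j$. For
the negative binomial law, $x_j/a_j$ has mean $1$ and variance at most $1/t$.
Also
\[
 \E a_i^2\le\E\frac{t^2}{(\tau_i-1)(\tau_i-2)}
 =\frac{t^2x_i^2}{(t-1)(t-2)}\le2x_i^2 .
\]
So $\E(a_ix_j/a_j)^2\le4x_i^2$, by independence if $i\ne j$ and trivially if
$i=j$. By Chebyshev's inequality, the rounds are bad with probability at most
$q=4N/(t\varepsilon^2)$. By Cauchy--Schwarz, the bad event contributes at most
$(4N+1)\sqrt q\,x_i$ to $\E|Y_i-x_i|$. We choose $t=\poly$ so that this is at
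most $\gamma x_i/2$.

\emph{The time.} The piece $y^j$ and all earlier pieces vanish at every $i$
with $\tau_i>\tau_j/\theta$. So $y^j$ is determined after $\tau_j/\theta$
rounds. This number has mean $t/(\theta x_j)$, and the rounds are run only
with probability $x_j/N$. The at most $N$ linear programs draw their rows from
one fixed matrix, and their right sides are linear in $a$ and the earlier
pieces. Bit lengths therefore grow additively from one program to the next.
\end{proof}

\subsection{A signed correction}

The error $\alpha x-\E\hat v$ lies in $L$, but we can estimate it only one
coordinate at a time. The next lemma turns coordinates back into vectors of
$L$, while rarely involving coins much less likely than the given one.

\begin{lemma}\label{lem:lift}
For each $j\in\supp x$, in expected time $\poly/x_j$ we can draw $g^j\in L$
such that:
\begin{enumerate}
\item[(i)] $\sum_jz_j\,\E g^j=z$ for every $z\in L$ with
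$\supp z\subseteq\supp x$;
\item[(ii)] $\|g^j\|_\infty\le\kappa$;
\item[(iii)] $\Pr[g^j_i\ne0]\le\kappa'x_i/x_j$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run fresh rounds. Among the elements of $C$ supported on coins that have
succeeded by round $t$, take one with the largest support, and call that
support $I_t$. It can be found by linear programming. The sets $I_t$ increase
from $I_0=\emptyset$ to $\supp x$.

Let $\Gamma_t$ be the orthogonal projection onto
$L_t=\{z\in L:\supp z\subseteq I_t\}$. Let $R_t:\R^N\to L$ be the
Moore--Penrose inverse of the map $L\to\R^N$ that sets the coordinates in
$I_t$ to zero. The kernel of that map is $L_t$. Hence $\Gamma_tR_t=0$, and
$R_tz=z-\Gamma_tz$ for $z\in L$. Also $R_t\mathbf e_j=0$ for $j\in I_t$.
Define
\[
 g^j=\sum_{t\ge1}\Gamma_tR_{t-1}\mathbf e_j .
\]
A term vanishes unless $I_t\ne I_{t-1}$ and $j\notin I_{t-1}$. So there are at
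most $N$ nonzero terms, and we can stop at the first round $t_j$ with
$j\in I_{t_j}$. For $z$ as in (i), and with the same rounds used for all $j$,
we have $\sum_jz_jg^j=\sum_t(\Gamma_t-\Gamma_{t-1})z=z$. Taking expectations
proves (i).

For (ii) it suffices to show $\|R_t\|_{2\to2}\le2N^2/\eta^2$. Let $z\in L$,
and let $f$ be its restriction to the complement of $I_t$. Put
$p=\eta^{-1}\sum_{i\notin I_t}|z_i|v^i$. Adding to $z+p$ a large multiple of
an element of $C$ with support $I_t$ gives an element of $C$. Decompose that
element into vertices and discard those supported in $I_t$. What remains is a
vector $z'\in C$ that agrees with $z+p$ outside $I_t$. By (F2),
\[
 z'_0\le\eta^{-1}\sum_{i\notin I_t}(z_i+p_i)\le2N\|f\|_1/\eta^2 .
\]
The same bound holds for $p_0$. So $z'-p\in L$ agrees with $z$ outside $I_t$
and has $\|z'-p\|_2\le2N^2\|f\|_2/\eta^2$. The pseudo-inverse returns the
shortest such vector, which proves the bound on $R_t$.

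Finally, write $x$ as a convex combination of at most $N$ vertices. One of
them, $v$, has $v_j>0$ and weight at least $x_j/N$. Then $x_i\ge\eta x_j/N$
for all $i\in\supp v$. Let $\tau$ be the first round by which every coin in
$\supp v$ has succeeded. We have $t_j\le\tau$ and $\E\tau\le\kappa'/x_j$,
which gives the time bound. If $g^j_i\ne0$, then coin $i$ has succeeded by
round $\tau$. For $i\notin\supp v$ this has probability at most $x_i\E\tau$,
by independence. For $i\in\supp v$, the right side of (iii) is at least $1$.
\end{proof}

\begin{lemma}\label{lem:signed}
In expected time $\poly$ we can draw $b\in L\cap[-1,1]^N$ such that
\[
 \E\hat v+K\,\E b=\alpha x,\qquad
 \E|b_i|\le3\gamma\kappa'\alpha x_i,\qquad
 \Pr[b_i\ne0]\le2\kappa'\alpha x_i .
\]
\end{lemma}

\begin{proof}
Pick $j$ uniformly. We can simulate coins with biases $p=\alpha x_j$ and
$q=\E\hat v_j$, and Lemma~\ref{lem:approx} gives $|p-q|\le\gamma p$. A
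\emph{trial} flips one of these two coins, chosen uniformly.

Run one trial, and put $X=0$ if it fails. If it succeeds, run fresh trials
until there are $\gamma^{-2}$ further successes. Score each of these $+1$ if
it came from the $p$-coin and $-1$ otherwise, and let $X$ be the average
score. The expected number of trials is at most $1+\gamma^{-2}$. If $x_j>0$, a
score has mean $(p-q)/(p+q)\in[-\gamma,\gamma]$, and the average has standard
deviation at most $\gamma$. Hence
\[
 \E X=\frac{p-q}2,\qquad
 \Pr[X\ne0]\le\frac{p+q}2\le\frac32\,\alpha x_j,\qquad
 \E|X|\le3\gamma\alpha x_j .
\]
If $X=0$, return $b=0$. Otherwise draw an independent $g^j$ and return
$b=Xg^j/\kappa$. The cost $\poly/x_j$ of this step is paid with probability
$O(x_j)$. Lemma~\ref{lem:lift}(i), applied to $z=\alpha x-\E\hat v$, gives
$\E b=z/(2N\kappa)$. The other claims follow from (ii) and (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

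We need one scalar factory, a variant of Huber's random walk \cite{Huber}.

\begin{lemma}\label{lem:ratio}
Suppose we have coins with unknown biases $p>0$ and $q$, and a known rational
$c\ge1$ with $cq/p\le1/4$. Then we can flip a coin of bias $cq/p$ using
$O(c/p)$ flips in expectation. The expected time is larger by a factor
polynomial in the bit length of $c$.
\end{lemma}

\begin{proof}
Put $c_s=(2-2^{-s})c$ and $o_s=c_sq/p\le1/2$. We run a walk on the integers,
starting at height $i=1$ in stage $s=0$. To take a step, flip the $q$-coin
with probability $c_s/(1+c_s)$ and the $p$-coin otherwise, and repeat until a
flip succeeds. Move down if the success came from the $q$-coin, and up
otherwise. A step costs $O(c/p)$ flips and goes down with probability
$o_s/(1+o_s)\le1/3$.

At height $0$, return $1$. At height $i=2^{s+3}$, enter stage $s+1$ with
probability $(c_s/c_{s+1})^i$, and otherwise return $0$. The quantity $o_s^i$,
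replaced by the answer once we return, is a bounded martingale starting at
$cq/p$. Since $c_s/c_{s+1}\le1-2^{-s-2}$, stage $s$ is reached with
probability at most $e^{-2s}$. It lasts $O(2^s)$ steps in expectation, and its
known biases have $O(s)$ more bits than $c$. So the procedure halts, has the
right bias, and has the stated cost.
\end{proof}

We now make the correction $b$ nonnegative by adding vertices to it, and we
remove the same vertices, on average, from $\hat v$. Put
\[
 \pi_i=\Pr[\hat v_i>0]\ge\alpha x_i/2,\qquad q_i=\E b_i^-,\qquad c=NK/\eta .
\]
We can simulate coins with biases $\pi_i$ and $q_i$. For $i\in\supp x$,
Lemma~\ref{lem:signed} and the choice of $\gamma$ give
$cq_i/\pi_i\le6c\gamma\kappa'\le1/4$. For other $i$, we have
$\hat v_i=b_i=0$ almost surely.

\medskip\noindent\textbf{Algorithm 3 (polynomial time).}
Repeat the following until the result is nonzero, and output it. Use the first
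branch with probability $\alpha/(\alpha+K)$ and the second otherwise.
\begin{enumerate}
\item Draw $\hat v$ and a uniform $i\in\{0,\dots,m\}$. If $\hat v_i>0$, flip a
coin of bias $cq_i/\pi_i$, and on success replace $\hat v$ by $0$. Call the
result $v'$.
\item Draw $b$. For each $i$ with $b_i<0$, draw copies of $\hat v$ until one
has positive $i$-th coordinate, and call it $\hat v^{(i)}$. Put
$b'=b+\eta^{-1}\sum_ib_i^-\hat v^{(i)}$. The result is $\Round(\alpha b')$.
\end{enumerate}

By (F1) we have $b'\ge0$, so $b'\in C$. Also $b'_0\le1+N/\eta\le1/\alpha$, so
the rounding is allowed. Let
$\Delta=\eta^{-1}\sum_{i\in\supp x}q_i\,\E[\hat v\mid\hat v_i>0]$. Then
\[
 \E v'=\E\hat v-K\Delta,\qquad\E b'=\E b+\Delta .
\]
By Lemma~\ref{lem:signed}, the result of one iteration has mean
\[
 \frac{\alpha}{\alpha+K}\,(\E v'+K\,\E b')=\frac{\alpha^2}{\alpha+K}\,x .
\]
The zeroth coordinate shows that the result is nonzero with probability
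exactly $\alpha^2/(\alpha+K)=1/\poly$. Conditionally on being nonzero, it is a
vertex with mean $x$.

In the first branch, the coin for index $i$ costs $\poly/\pi_i$ and is needed
with probability $\pi_i/N$. In the second branch, $\hat v^{(i)}$ costs
$\poly/\pi_i$ and is needed with probability at most
$2\kappa'\alpha x_i\le4\kappa'\pi_i$. So an iteration takes expected time
$\poly$, and so does the whole algorithm. \qed

\section{Impossibility of Lighter Tails}\label{sec:tails}

We finish by proving Theorem~\ref{thm:main}(d), in the original coordinates.
Recall that a $d$-dimensional polytope is simple if each vertex lies on
exactly $d$ edges.

\paragraph{Simple polytopes.}
This direction follows from known constructions. For a simple polytope there
are constants $c_v>0$ such that the polynomials
$P_v(x)=c_v\prod_{F\not\ni v}s_F(x)$ satisfy $\sum_vP_v(x)(v-x)=0$ on $\cP$.
They are the numerators of the Wachspress--Warren coordinates
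\cite{Warren,WSHD}; compare the factory for generic subspaces in \cite{NPS}.
Scale them so that all $c_v\le1$.

Run the Bernoulli race of \cite{DHKN,NPS}: pick $v$ uniformly, accept it with
probability $P_v(x)$ using at most $m$ flips, and otherwise repeat. If $v$ is
a vertex of the smallest face containing $x$, then $P_v(x)>0$. By compactness,
the acceptance probability is bounded below on $\cP$. So the race is a strong
factory with uniformly exponential tails.

\paragraph{Other polytopes.}
Let $v$ be a vertex with more than $d$ neighbors $w_1,w_2,\dots$. After
relabeling, there is a relation $\sum_jc_j(w_j-v)=0$ with $c_1\ne0$. Fix a
strong factory, and put
\[
 f(x)=\Pr\nolimits_x[\text{output}=w_1],\qquad u_t=\sup_x\E_x(T-t)_+ .
\]
Points on an edge have unique decompositions, so
$f(v+\varepsilon(w_j-v))=\varepsilon\,\one\{j=1\}$ for $0\le\varepsilon\le1$.

Let $f_t(x)$ be the probability of the output $w_1$ when the first $t$ flips
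use the biases $x$ and all later flips use the biases $v$. This is a
polynomial in $x$, and $f_t(v)=0$. Couple this run with the ordinary run at
$x$, so that each flip after the $t$-th disagrees with probability at most
$\|x-v\|_\infty$. Then
\[
 |f(x)-f_t(x)|\le\|x-v\|_\infty\,u_t .
\]
Letting $x$ tend to $v$ along the $j$-th edge gives
$|\nabla f_t(v)\cdot(w_j-v)-\one\{j=1\}|\le u_t$. Multiplying by $c_j$ and
summing cancels the gradient terms, and leaves
\[
 u_t\ge\frac{|c_1|}{\sum_j|c_j|}>0\qquad\text{for every }t. 
\]
This proves Theorem~\ref{thm:main}(d). \qed

\medskip
For a slice that is not simple, it follows that every strong factory has
$\sup_x\E_xT^{1+\varepsilon}=\infty$ for all $\varepsilon>0$, and
$\sum_t\sup_x\Pr_x[T>t]=\infty$. So the uniform tail bound $O(1/t)$, which
follows from Theorem~\ref{thm:flips} by Markov's inequality, cannot be
replaced by any summable function of $t$.

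\end{document}
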